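\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Entropy solutions under a lower Ricci bound]{Entropy solutions of degenerate convection-diffusion equations on metric measure spaces with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

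\begin{abstract}
We prove existence, uniqueness, and $L^1$-contraction for entropy solutions of scalar conservation laws and strongly degenerate convection-diffusion equations on arbitrary $\RCD(K,\infty)$ spaces. The diffusion may be local, fractional, or both. The velocity field is bounded, has bounded divergence, and has Sobolev regularity. For such fields this extends the linear theory of Ambrosio and Trevisan to non-linear equations with shocks. The proof doubles the variables with the heat kernel, and needs neither charts nor a bound on the dimension. For divergence free fields we also prove dimension free error estimates. They include the optimal rate $\sqrt\nu$ for the vanishing viscosity method when the datum is $BV$ and the field has bounded symmetric derivative.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{P}
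\begin{cases}
\partial_tu+\dv\big(f(u)\,b\big)=\Delta B(u)+\cL[A(u)]&\text{in }Q_T=X\times(0,T),\\
u(\cdot,0)=u_0&\text{in }X,
\end{cases}
\end{equation}
on a metric measure space $(X,\mathsf d,m)$ satisfying the curvature condition $\RCD(K,\infty)$ of \cite{AGS1,AGMR} for some $K\in\R$. Here $b=b(x,t)$ is a vector field, and $f,A,B:\R\to\R$ are Lipschitz functions with $A$ and $B$ non-decreasing. The non-local operator is built from the heat semigroup $P_s=e^{s\Delta}$,
\[
\cL[\phi]=\int_{(0,\infty)}(P_s\phi-\phi)\,\mu(\mathrm ds).
\]
The choice $\mu(\mathrm ds)=c_\alpha s^{-1-\alpha}\mathrm ds$, $\alpha\in(0,1)$, gives $\cL=-(-\Delta)^\alpha$. Both $A$ and $B$ may be constant on intervals, so solutions can develop shocks.

Problem \eqref{P} contains the linear continuity equation, scalar conservation laws ($A=B=0$), and local and fractional degenerate convection-diffusion equations. The admissible spaces include complete weighted Riemannian manifolds with Ricci curvature bounded below, their possibly collapsed measured Gromov--Hausdorff limits, convex subsets of $\R^d$, and separable Hilbert spaces with a log-concave probability measure. Such a space can have a dense set of singular points, and it can be infinite dimensional.

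We recall the results that are closest to ours. In $\R^d$, uniqueness of entropy solutions is due to Kru\v{z}kov \cite{Kr} for conservation laws, to Carrillo \cite{Ca} and Chen and Perthame \cite{CP} for local degenerate diffusion, and to Alibaud \cite{Al} and Cifani and Jakobsen \cite{CJ} for linear and degenerate non-local diffusion respectively. Mixed equations are treated in \cite{KU}. Fluxes with Sobolev dependence on $x$ are studied in \cite{KR,BJ}, and recent work on rougher fluxes includes \cite{CD,Mi}. On smooth manifolds, conservation laws were solved by Panov \cite{Pa} and by Ben-Artzi and LeFloch \cite{BL}, and local degenerate parabolic equations by Graf, Kunzinger, and Mitrovi\'c \cite{GKM}. All of these works rely on a Euclidean or smooth structure.

On $\RCD(K,\infty)$ spaces, Ambrosio and Trevisan \cite{AT} proved well-posedness of the \emph{linear} continuity equation for Sobolev fields, extending the theory of DiPerna and Lions \cite{DL}. Non-linear diffusion \emph{without convection} is studied in \cite{AMS}. This leaves the question of whether a lower Ricci bound is also enough for the theory of Kru\v{z}kov and Carrillo. To our knowledge it has been open even for Burgers' flux with no diffusion. There are no translations and no smooth charts with which to double the variables. For the same reason one cannot give two nearby points the same jump, which is how the non-local term is handled in $\R^d$.

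We answer the question affirmatively. For every $u_0\in L^1\cap L^\infty$, problem \eqref{P} has exactly one entropy solution, and the solution map is an order preserving $L^1$-contraction (Theorems \ref{th:contr} and \ref{th:exist}). The assumption on the derivative of $b$ is that of \cite{AT}. For strongly degenerate fractional diffusion with convection, the result appears to be new even on the round sphere. For divergence free fields we also prove continuous dependence and error estimates like those of \cite{Ku,CG}, with constants that depend on the space only through $K$ (Theorem \ref{th:rate}). We do not treat anisotropic diffusion, unbounded fields, or fields that are merely $BV$.

The proof follows the quantity
\[
I_\eps(u,v)=\iint|u(x)-v(y)|\,p_\eps(x,\mathrm dy)\,m(\mathrm dx),
\]
where $p_\eps$ is the heat kernel. We never differentiate the kernel. Instead, as in the kinetic approach of \cite{Pe,CP}, we write the error terms as bilinear forms in the indicator functions of the level sets of $u$ and $v$. The convection then produces the commutator of \cite{AT}. The main new observation is that Savar\'e's gradient estimate \cite{Sa} lets the entropy dissipation absorb the second order terms, up to a fraction $O(\eps)$ that is harmless by spectral calculus. In particular $I_\eps$ is almost decreasing along the heat flow (Lemma \ref{lem:heat}). Together with the Kato inequality of \cite{CJ}, this replaces the use of common jumps. Since the errors are bilinear, they also pass to weak limits, and we get existence without any compact embedding.

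Section \ref{sec:def} contains the assumptions and the definition of solutions. Uniqueness is proved in Section \ref{sec:uniq}, existence in Section \ref{sec:ex}, and the error estimates in Section \ref{sec:rate}. Section \ref{sec:ext} covers more general fluxes and spaces. The commutator estimate is in the appendix.

\section{Entropy formulation}\label{sec:def}

\subsection{The space and the data}
We put $\kappa=\max\{-K,0\}$ and $\V=W^{1,2}(X)$, and write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norm of $L^p=L^p(m)$ and the product of $L^2$. The Laplacian is the self-adjoint operator of the form $\int\nabla g\cdot\nabla h\dif m$. We refer to \cite{Gi} for gradients and vector fields. The following known facts are all we need about $X$.
\begin{itemize}
\item[(P1)] The Leibniz rule and the chain rule for Lipschitz functions hold in $\V$, and $\nabla h=0$ a.e.\ on $h^{-1}(N)$ if $N\subset\R$ is a null set \cite{AGS1,Gi}.
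\item[(P2)] $P_th(x)=\int h(y)\,p_t(x,\mathrm dy)$ for probability kernels $p_t$. The measure $\pi_t=p_t(x,\mathrm dy)\,m(\mathrm dx)$ is symmetric, so both its marginals equal $m$ \cite{AGS1,AGMR}.
\item[(P3)] $|\nabla P_th|\le e^{\kappa t}P_t|\nabla h|$ a.e.\ for $h\in\V$ \cite{Sa}.
\item[(P4)] $|\nabla P_th|^2\le\frac{c_\kappa}{t\wedge1}\big(P_t(h^2)-(P_th)^2\big)$ a.e.\ for $h\in L^2$ \cite{AGS2}.
\end{itemize}
By the spectral theorem, for $h\in L^2$,
\begin{equation}\label{spec}
\sqrt t\,\|\nabla P_th\|_2\ \text{ and }\ t\|\Delta P_th\|_2\ \text{ are at most $\|h\|_2$ and tend to $0$ as $t\to0$.}
\end{equation}
A bounded vector field $b$ has divergence $\dv b\in L^\infty$ if
\begin{equation}\label{div}
\int g\,b\cdot\nabla h+h\,b\cdot\nabla g\dif m=-\int gh\dv b\dif m\qquad\text{for all }g,h\in\V.
\end{equation}
As in \cite{AT}, its symmetric derivative is described by
\[
\mathcal D_b(g,h)=\int(b\cdot\nabla g)\Delta h+(b\cdot\nabla h)\Delta g-\dv b\ \nabla g\cdot\nabla h\dif m .
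\]
On a manifold this equals $-2\int\nabla^{\rm sym}b(\nabla g,\nabla h)\dif m$. Our standing assumptions are:
\begin{itemize}
\item[(a1)] $f,A,B$ vanish at $0$ and are Lipschitz with constants $L_f,L_A,L_B$, and $A,B$ are non-decreasing.
\item[(a2)] $\mu\ge0$ is a Borel measure on $(0,\infty)$ with $\int(s\wedge1)\,\mu(\mathrm ds)<\infty$.
\item[(a3)] $b$ is measurable in $t$, and $|b|,\dv b\in L^\infty(Q_T)$. There are $p\in[2,\infty)$ and $\Lambda\in L^1(0,T)$ such that, for a.e.\ $t$,
\[
|\mathcal D_{b(t)}(g,h)|\le\Lambda(t)\|\nabla g\|_p\|\nabla h\|_p\qquad\text{for all }g,h\in\bigcup_{s>0}P_s(L^2\cap L^\infty).
\]
\end{itemize}

\begin{remark}
On a manifold the inequality in (a3) holds if $\nabla^{\rm sym}b\in L^1(0,T;L^q)$ with $q=p/(p-2)\in(1,\infty]$. On every $\RCD(K,\infty)$ space, (a3) holds with $p=4$ for $b=\nabla g$ when $g\in D(\Delta)$ and $|\nabla g|,\Delta g\in L^\infty$, see \cite[Section 6]{AT}.
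\end{remark}

\subsection{Entropy solutions}
Following \cite{Al,CJ}, we treat small and large jumps differently. For $r>0$ we write $\cL=\cL_r+\cL^r$, where the integral is taken over $(0,r]$ in $\cL_r$ and over $(r,\infty)$ in $\cL^r$. Then $\cL^r$ is bounded on every $L^q$, and
\begin{equation}\label{small}
\|\cL_r[\phi]\|_2\le\lambda(r)\|\Delta\phi\|_2,\qquad\lambda(r):=\int_{(0,r]}s\,\mu(\mathrm ds)\stackrel{r\to0}{\longrightarrow}0 .
\end{equation}
A \emph{test function} is the sum of a constant and an element of $D(\Delta)\cap L^\infty$. The operators $\nabla$, $\Delta$, and $\cL_r$ vanish on constants. For $G=f,A,B$ we set
\[
G^\eta(a)=\int_0^a\eta'(\xi)G'(\xi)\dif\xi,\qquad\zeta(a)=\int_0^a\sqrt{B'(\xi)}\dif\xi .
\]

\begin{definition}\label{def}
We call $u$ an entropy solution of \eqref{P} if
\begin{itemize}
\item[\emph{i)}] $u\in L^\infty(Q_T)\cap C([0,T];L^1)$ and $\zeta(u)\in L^2(0,T;\V)$;
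\item[\emph{ii)}] whenever $\eta\in C^2(\R)$ is convex with $\eta(0)=0$, $\phi\ge0$ is a test function, $r>0$, and $0\le t_1<t_2\le T$,
\begin{equation}\label{ent}
\begin{split}
&\int\eta(u)\phi\dif m\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\eta''(u)|\nabla\zeta(u)|^2\phi\dif m\dif t\\
&\le\int_{t_1}^{t_2}\!\!\int\Big\{f^\eta(u)\,b\cdot\nabla\phi+\big(f^\eta(u)-\eta'(u)f(u)\big)\phi\dv b\\
&\qquad\qquad\quad+B^\eta(u)\Delta\phi+A^\eta(u)\cL_r[\phi]+\eta'(u)\cL^r[A(u)]\,\phi\Big\}\dif m\dif t;
\end{split}
\end{equation}
\item[\emph{iii)}] $u(0)=u_0$.
\end{itemize}
\end{definition}

\begin{remark}
By \emph{i)}, the functions $\eta(u)$, $f(u)$, $G^\eta(u)$, and $\cL^r[A(u)]$ are bounded in $L^1\cap L^\infty$ uniformly in time. Hence every term in \eqref{ent} is finite, also when $m(X)=\infty$.
\end{remark}

The next result links the definition to weak solutions and to the variational solutions of uniformly parabolic problems.

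\begin{theorem}\label{th:reg}$\quad$
\begin{itemize}
\item[\emph{i)}] An entropy solution satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int u\phi\dif m=\int f(u)\,b\cdot\nabla\phi+B(u)\Delta\phi+A(u)\cL[\phi]\dif m
\]
for every test function $\phi$. In particular $\int u\dif m$ is constant.
\item[\emph{ii)}] Suppose that $B'\ge\nu>0$, $\mu$ is finite, and $u_0\in L^1\cap L^\infty$. Then \eqref{P} has a unique solution in $L^2(0,T;\V)\cap H^1(0,T;\V^*)$. It is an entropy solution, and with $C_0=L_f\|\dv b\|_{L^\infty(Q_T)}$,
\begin{equation}\label{apriori}
\|u(t)\|_1\le e^{C_0t}\|u_0\|_1,\qquad\|u(t)\|_\infty\le e^{C_0t}\|u_0\|_\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{i)} Take $\eta(a)=\pm a$ and use the symmetry of $\cL^r$. Every test function is a difference of two nonnegative ones.
\medskip

\emph{ii)} 1) \emph{Construction.} Give $\V^*$ the Hilbert norm $\|w\|_*^2=\langle w,(1-\Delta)^{-1}w\rangle$. The functional $u\mapsto\int\!\int_0^uB(\xi)\dif\xi\dif m$, extended by $+\infty$ outside $L^2$, is convex and lower semicontinuous on $\V^*$. Its subdifferential is $(1-\Delta)B(u)$. By \cite[Th\'eor\`eme 3.6]{Br}, for every $h\in L^2(0,T;\V^*)$ there is a unique $u\in H^1(0,T;\V^*)$ with
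\[
\partial_tu+(1-\Delta)B(u)=h,\qquad u(0)=u_0 .
\]
Then $B(u)$, and hence $u$, lies in $L^2(0,T;\V)$. For $\bar u\in L^2(Q_T)$ we take $h=B(\bar u)-\dv(f(\bar u)b)+\cL[A(\bar u)]$, which is Lipschitz in $\bar u$ from $L^2$ to $\V^*$. The differences $\bar w$ of two inputs and $w$ of the two outputs satisfy
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|w\|_*^2+\nu\|w\|_2^2\le C\|\bar w\|_2\|w\|_*\le\tfrac\nu4\|\bar w\|_2^2+\tfrac{C^2}\nu\|w\|_*^2 .
\]
Thus $\bar u\mapsto u$ is a strict contraction of $L^2(Q_T)$ with the weight $e^{-2C^2t/\nu}$. Its fixed point is the solution, and it belongs to $C([0,T];L^2)$.

2) \emph{Bounds.} Let $\eta\in C^2$ be convex with $\eta(0)=\eta'(0)=0$, $\eta''$ bounded, and $a\eta'(a)\le q\eta(a)$ for some $q\geq2$. Test the equation with $\eta'(u)$; here and below the chain rule in time is justified by mollifying in $t$. Both diffusion terms are nonpositive, the non-local one by the symmetry of $\pi_s$. The convection gives $\int G'(u)\,b\cdot\nabla u\dif m$, where
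\[
G(a)=\int_0^a\eta''f\dif\xi,\qquad|G(a)|\le L_f\big(a\eta'(a)-\eta(a)\big).
\]
Since $G(a)/a$ is Lipschitz and vanishes at $0$, we may use \eqref{div} with $g=u$ and $h=G(u)/u$ to see that this term is $-\int G(u)\dv b\dif m$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int\eta(u)\dif m\le(q-1)C_0\int\eta(u)\dif m .
\]
The $L^1$ bound follows with $\eta=\sqrt{a^2+\delta^2}-\delta$, $q=2$, and $\delta\to0$. The $L^\infty$ bound follows with $\eta''=q(q-1)(|a|\wedge n)^{q-2}$, letting $n\to\infty$ and then $q\to\infty$.

3) \emph{Entropy inequality.} Let $\phi\in D(\Delta)\cap L^\infty$ and test with $\eta'(u)\phi$. By (P1) and \eqref{div} we get \eqref{ent} as an equality, with the last two terms replaced by $\eta'(u)\cL[A(u)]\phi$. To extend this equality to constants, take sets $X_n\uparrow X$ of finite measure and
\[
\phi_n=(1-\Delta)^{-1}\mathbf 1_{X_n}=\int_0^\infty e^{-t}P_t\mathbf 1_{X_n}\dif t .
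\]
By (P2) and (P4), the functions $1-\phi_n\geq0$, $|\nabla\phi_n|$, and $\Delta\phi_n=\phi_n-\mathbf 1_{X_n}$ are uniformly bounded and tend to $0$ a.e. So the equality holds for $\phi=1$, and by linearity for all test functions. Since $\eta'(a)(A(c)-A(a))\le A^\eta(c)-A^\eta(a)$, we have $\eta'(u)\cL_r[A(u)]\le\cL_r[A^\eta(u)]$. Now \eqref{ent} follows from the symmetry of $\cL_r$.

Finally, use the equality with $\phi=1-\phi_n$ and $\eta=\sqrt{a^2+\delta^2}-\delta$, and let $\delta\to0$. This bounds $\sup_t\int|u(t)|(1-\phi_n)\dif m$ by
\[
\int|u_0|(1-\phi_n)\dif m+C\iint_{Q_T}\big(|u|+|\cL[A(u)]|\big)\big(1-\phi_n+|\nabla\phi_n|+|\Delta\phi_n|\big)\dif m\dif t,
\]
which tends to $0$. As $u\phi_n\in C([0,T];L^1)$, we conclude that $u\in C([0,T];L^1)$.
\end{proof}

\section{$L^1$-contraction and uniqueness}\label{sec:uniq}

\begin{theorem}\label{th:contr}
If $u$ and $v$ are entropy solutions of \eqref{P} with data $u_0$ and $v_0$, then for $t\in[0,T]$,
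\[
\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1,\qquad\|(u(t)-v(t))^+\|_1\le\|(u_0-v_0)^+\|_1 .
\]
\end{theorem}

\begin{corollary}\emph{(Uniqueness)}
An entropy solution of \eqref{P} is determined by its initial datum.
\end{corollary}

The proof needs some notation and three lemmas. Let $\chi_a(\xi)=\mathbf 1_{0<\xi<a}-\mathbf 1_{a<\xi<0}$. Then $G(a)-G(0)=\int G'\chi_a\dif\xi$ for locally Lipschitz $G$, and $\int|\chi_a-\chi_c|^2\dif\xi=|a-c|$. For $u\in L^1$ we regard $\chi_u$ as an element of $L^2(\R;L^2)$, with squared norm $\|u\|_1$. By (P2),
\begin{equation}\label{I}
I_\eps(u,v):=\int|u(x)-v(y)|\dif\pi_\eps=\|u\|_1+\|v\|_1-2\int\langle\chi_u,P_\eps\chi_v\rangle\dif\xi .
\end{equation}
The operators $P_\eps$ lie between $0$ and the identity and converge strongly to the identity. Therefore
\begin{equation}\label{I2}
\|u-v\|_1\le2I_\eps(u,v),\qquad\lim_{\eps\to0}I_\eps(u,v)=\|u-v\|_1 .
\end{equation}
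We will use three bilinear forms, all bounded on $L^2$ for fixed $\eps$:
\begin{align*}
\cE_\eps(g,h)&=-\langle g,\Delta P_\eps h\rangle=\int\nabla P_{\eps/2}g\cdot\nabla P_{\eps/2}h\dif m,\\
\cC_\eps(g,h)&=\int g\,b\cdot\nabla P_\eps h+h\,b\cdot\nabla P_\eps g+g\,(P_\eps h)\dv b\dif m,\\
\cM_\eps(g,h)&=\int g(x)h(y)\,|\dv b(x)-\dv b(y)|\dif\pi_\eps .
\end{align*}
The last two depend on $t$ through $b$. We also put
\[
J_\eps(s;U,W)=I_\eps(P_sU,P_sW)-I_\eps(U,W),\qquad\theta_\eps=1-e^{-\kappa\eps}\le\kappa\eps .
\]

\begin{lemma}\label{lem:double}
Let $r>0$. Let $u$ and $v$ be entropy solutions of \eqref{P} with $(B,\mu)$ replaced by $(B_1,\mu_1)$ and $(B_2,\mu_2)$, where $\mu_i\le\mu$ with equality on $(r,\infty)$. Suppose that $\|u(t)\|_1,\|v(t)\|_1\le N$ for all $t$. Then for $\eps>0$ and $t\in[0,T]$,
\begin{equation}\label{double}
I_\eps(u(t),v(t))\le I_\eps(u_0,v_0)+\int_0^t(R_1+R_2+R_3)\dif\tau+\frac{4L_ANt\,\lambda(r)}{\eps},
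\end{equation}
where, with $u$, $v$, and $b$ evaluated at time $\tau$,
\begin{align*}
R_1&=2\int L_f\,\cM_\eps(\chi_u,\chi_v)-f'(\xi)\,\cC_\eps(\chi_u,\chi_v)\dif\xi,\\
R_2&=2\int\Big(B_1'+B_2'-2e^{-\kappa\eps}\sqrt{B_1'B_2'}\Big)(\xi)\ \cE_\eps(\chi_u,\chi_v)\dif\xi,\\
R_3&=\int_{(r,\infty)}J_\eps\big(s;A(u),A(v)\big)\,\mu(\mathrm ds).
\end{align*}
\end{lemma}

\begin{proof}
1) \emph{Comparison with a fixed function.} Let $\omega\ge0$ be smooth and even, with unit mass and support in $[-\delta,\delta]$. Put
\[
j=|\cdot|*\omega,\qquad H=j*\omega-(j*\omega)(0),\qquad\eta_k(a)=j(a-k)-j(k).
\]
Then $H$ is even, $0\le H(a)\le|a|$, and
\begin{equation}\label{H}
\int\eta_k(a)\,\omega(c-k)\dif k=H(a-c)-H(c),\quad H''(a-c)=2\int\omega(a-k)\,\omega(c-k)\dif k .
\end{equation}
For $\alpha,\beta\in L^\infty(\R)$, a bounded bilinear form $\mathcal B$ on $L^2$, and $u,w\in L^1$, we write
\[
[\alpha,\beta;\mathcal B]=\iint H''(\xi-\xi')\,\alpha(\xi)\beta(\xi')\,\mathcal B\big(\chi_u(\xi),\chi_w(\xi')\big)\dif\xi\dif\xi' .
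\]
Since $H''/2$ is an approximate identity on $L^2(\R;L^2)$,
\begin{equation}\label{br}
\begin{split}
|[\alpha,\beta;\mathcal B]|&\le2\|\alpha\|_\infty\|\beta\|_\infty\|\mathcal B\|\sqrt{\|u\|_1\|w\|_1},\\
\lim_{\delta\to0}[\alpha,\beta;\mathcal B]&=2\int\alpha\beta\,\mathcal B(\chi_u,\chi_w)\dif\xi .
\end{split}
\end{equation}

Fix $w\in L^1\cap L^\infty$. For each $k\in\R$,
\[
\phi_k=P_\eps[\omega(w-k)]=\omega(k)+\int\omega'(\xi'-k)\,P_\eps\chi_w(\xi')\dif\xi'
\]
is a nonnegative test function, and it is zero for large $|k|$. We use $\eta_k$ and $\phi_k$ in \eqref{ent} for $u$ and integrate in $k$. Where no operator acts on $\phi_k$, we use the first expression for $\phi_k$ and differentiate \eqref{H} in $a$. In the other terms we use the second expression, together with
\[
G^{\eta_k}(u)=\int\eta_k'G'\chi_u\dif\xi,\qquad\int\eta_k'(\xi)\,\omega'(\xi'-k)\dif k=-H''(\xi-\xi').
\]
The result is
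\begin{equation}\label{one}
\int H\big(u(x,t)-w(y)\big)\dif\pi_\eps\Big|_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\Xi_u(\tau,w)\dif\tau,
\end{equation}
where
\begin{align*}
\Xi_u(\tau,w)={}&[B_1',1;\cE_\eps]-\int H''(u(x)-w(y))\,|\nabla\zeta_1(u)|^2(x)\dif\pi_\eps\\
&-[f',1;\mathcal T]-\int z_\delta(u(x),w(y))\dv b(x)\dif\pi_\eps\\
&-[A',1;\mathcal S]+\int H'(u(x)-w(y))\,\cL^r[A(u)](x)\dif\pi_\eps .
\end{align*}
Here $\zeta_i'=\sqrt{B_i'}$, $z_\delta(a,c)=\int_0^aH''(\xi-c)f(\xi)\dif\xi$, $\mathcal T(g,h)=\langle g,b\cdot\nabla P_\eps h\rangle$, and $\mathcal S(g,h)=\langle g,\cL_r[P_\eps h]\rangle$ with $\cL_r$ built from $\mu_1$.
\medskip

2) \emph{Passing to the diagonal in time.} For a.e.\ $\tau$, the map $w\mapsto\Xi_u(\tau,w)$ is continuous for the $L^1$ norm, by \eqref{br} and dominated convergence. For $\|w\|_1\le N$ it is bounded by $C(1+\|\nabla\zeta_1(u(\tau))\|_2^2)$, which is integrable in $\tau$. The same statements hold for $v$.

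Take a partition $0=t_0<\dots<t_n=t$. On $[t_i,t_{i+1}]$ apply \eqref{one} to $u$ with $w=v(t_{i+1})$, and to $v$ with $w=u(t_i)$. Since $H$ is even and $\pi_\eps$ is symmetric, the left-hand sides telescope. Refining the partition, we find
\begin{equation}\label{diag}
\int H\big(u(x,\tau)-v(y,\tau)\big)\dif\pi_\eps\Big|_{\tau=0}^{\tau=t}\le\int_0^t\Xi_u(\tau,v(\tau))+\Xi_v(\tau,u(\tau))\dif\tau .
\end{equation}
As $\delta\to0$, the left-hand side tends to $I_\eps(u(t),v(t))-I_\eps(u_0,v_0)$. We now treat the three lines of $\Xi_u+\Xi_v$ in turn. From here on, brackets refer to the pair $(u,v)$. The upper bounds we obtain are uniformly bounded in $\tau$ and $\delta$, so their limits can be taken under the time integral.
\medskip

3) \emph{The local diffusion.} Let $Z_{i,k}(a)=\int_0^a\omega(\xi-k)\sqrt{B_i'(\xi)}\dif\xi$. This is a Lipschitz function of $\zeta_i(a)$. Only countably many values are taken more than once by $\zeta_i$, so (P1) gives $Z_{1,k}(u)\in\V$ and
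\[
|\nabla Z_{1,k}(u)|=\omega(u-k)\,|\nabla\zeta_1(u)|,
\]
and likewise for $v$. By (P3),
\[
\cE_\eps(g,h)\le e^{\kappa\eps}\big\langle P_{\eps/2}|\nabla g|,P_{\eps/2}|\nabla h|\big\rangle=e^{\kappa\eps}\big\langle|\nabla g|,P_\eps|\nabla h|\big\rangle\qquad\text{for }g,h\in\V .
\]
Using $a^2+c^2\ge2ac$ and the second identity in \eqref{H}, we obtain
\begin{align*}
&\int H''(u(x)-v(y))\Big(|\nabla\zeta_1(u)|^2(x)+|\nabla\zeta_2(v)|^2(y)\Big)\dif\pi_\eps\\
&\quad\ge4\int\big\langle|\nabla Z_{1,k}(u)|,P_\eps|\nabla Z_{2,k}(v)|\big\rangle\dif k\\
&\quad\ge4e^{-\kappa\eps}\int\cE_\eps\big(Z_{1,k}(u),Z_{2,k}(v)\big)\dif k=2e^{-\kappa\eps}\Big[\sqrt{B_1'},\sqrt{B_2'};\cE_\eps\Big].
\end{align*}
The first lines therefore add up to at most
\[
[B_1',1;\cE_\eps]+[1,B_2';\cE_\eps]-2e^{-\kappa\eps}\Big[\sqrt{B_1'},\sqrt{B_2'};\cE_\eps\Big],
\]
which tends to $R_2$ by \eqref{br}.
\medskip

4) \emph{The convection.} We have $|z_\delta(a,c)|\le2L_f|a|$, and
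\[
z_\delta(a,c)\to z(a,c):=\big(\sgn(a-c)+\sgn c\big)f(c),
\]
with $\sgn0=0$. The function $z$ vanishes unless $c$ lies between $0$ and $a$. Checking the possible orders of $0$, $a$, and $c$ shows that
\[
z(a,c)+z(c,a)=2\int f'\chi_a\chi_c\dif\xi,\qquad|z(a,c)|\le2L_f\int\chi_a\chi_c\dif\xi .
\]
By \eqref{br}, the sum of the second lines thus tends to
\[
-2\int f'\,\cC_\eps(\chi_u,\chi_v)\dif\xi+\int z(v(y),u(x))\big(\dv b(x)-\dv b(y)\big)\dif\pi_\eps\le R_1 .
\]

5) \emph{The jumps.} By \eqref{spec} and \eqref{small}, $\|\mathcal S\|\le\lambda(r)/\eps$. So the two brackets in the third lines contribute at most $4L_AN\lambda(r)/\eps$. With $U=A(u)$ and $W=A(v)$, the remaining terms tend to
\[
\int_{(r,\infty)}\int\sgn(u(x)-v(y))\Big\{\big(P_sU(x)-P_sW(y)\big)-\big(U(x)-W(y)\big)\Big\}\dif\pi_\eps\,\mu(\mathrm ds).
\]
Since $A$ is non-decreasing, $\sgn(u(x)-v(y))(U(x)-W(y))=|U(x)-W(y)|$. Hence the inner integral is at most $J_\eps(s;U,W)$; this is the Kato inequality used in \cite{CJ}. Inserting steps 3)--5) in \eqref{diag} gives \eqref{double}.
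\end{proof}

The special case of the heat equation controls $R_3$.

\begin{lemma}\label{lem:heat}
For $U,W\in L^1\cap L^\infty$ and $s,\eps>0$, we have $J_\eps(s;U,W)\le\|U\|_1+\|W\|_1$ and
\[
J_\eps(s;U,W)\le4\theta_\eps\int_0^s\!\!\int\cE_\eps\big(\chi_{P_\sigma U},\chi_{P_\sigma W}\big)\dif\xi\dif\sigma .
\]
\end{lemma}

\begin{proof}
The first bound holds because $P_s$ contracts $L^1$. By Theorem \ref{th:reg} \emph{ii)}, $P_tU$ and $P_tW$ are entropy solutions for $b=0$, $\mu=0$, and $B(a)=a$. The second bound is Lemma \ref{lem:double} for this equation.
\end{proof}

We now collect the errors in one bilinear form. Fix $S>0$. The measure $\gamma(\mathrm d\sigma)=\mu((\sigma,S])\,\mathrm d\sigma$ on $(0,S)$ has mass $\lambda(S)<\infty$. Let
\[
\mathcal H=L^2(\R;L^2)\times L^2\big(\gamma;L^2(\R;L^2)\big),\qquad Y(u)=\big(\chi_u,(\chi_{P_\sigma A(u)})_\sigma\big)\in\mathcal H .
\]
Then $Y(0)=0$ and
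\begin{equation}\label{Y}
\|Y(u)-Y(v)\|_{\mathcal H}^2\le\big(1+L_A\lambda(S)\big)\|u-v\|_1 .
\end{equation}
For $Y_i=(g_i,G_i)\in\mathcal H$ we define
\[
\cQ_\eps(Y_1,Y_2)=\int\big(2L_f\cM_\eps-2f'\cC_\eps+4\theta_\eps B'\cE_\eps\big)(g_1,g_2)\dif\xi+4\theta_\eps\iint\cE_\eps(G_1,G_2)\dif\xi\dif\gamma .
\]
For fixed $\eps$ this form is bounded on $\mathcal H$, uniformly in time. By an \emph{$r$-approximate solution} we mean an entropy solution of \eqref{P} with $B(a)$ replaced by $B(a)+\nu a$ and $\mu$ by $\mathbf 1_{(\rho,\infty)}\mu$, for some $\nu,\rho\in[0,r]$.

\begin{lemma}\label{lem:master}$\quad$
\begin{itemize}
\item[\emph{i)}] Let $0<r<S$ and $0<\eps\le1$. If $u$ and $v$ are $r$-approximate solutions with $L^1$ norms at most $N$, then
\begin{equation}\label{master}
\begin{split}
I_\eps(u(t),v(t))\le I_\eps(u_0,v_0)&+\int_0^t\cQ_\eps\big(Y(u),Y(v)\big)\dif\tau\\
&+C\Big(\frac{r+\lambda(r)}\eps+\mu((S,\infty))\Big),
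\end{split}
\end{equation}
where $C$ depends only on $\kappa$, $L_A$, $N$, and $T$.
\item[\emph{ii)}] If $Y_i=(g_i,G_i)\in L^\infty(0,T;\mathcal H)$ and $|g_i|\le\mathbf 1_{|\xi|\le M}$ for some $M$, then
\[
\lim_{\eps\to0}\int_0^T|\cQ_\eps(Y_1,Y_2)|\dif\tau=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{i)} We use Lemma \ref{lem:double} and $\|\cE_\eps\|\le1/\eps$. The coefficient in parentheses in $R_2$ differs from $2\theta_\eps B'$ by at most $2r$, which costs $Cr/\eps$. In $R_3$ we apply the first bound of Lemma \ref{lem:heat} for $s>S$ and the second for $r<s\le S$. The second bound has absolute value at most $4\kappa L_ANs$, so extending its integral to $0<s\le S$ costs $C\lambda(r)$. By Fubini's theorem the extended integral is the last term of $\cQ_\eps$.

\emph{ii)} By \eqref{spec}, the forms $\theta_\eps\cE_\eps$ have norm at most $\kappa$ and tend to $0$ on fixed arguments. By Lemma \ref{lem:comm}, $\cC_\eps(g_1,g_2)$ and $\cM_\eps(g_1,g_2)$ tend to $0$ for a.e.\ $(\tau,\xi)$. Since $\|g_i\|_p\le\|g_i\|_2^{2/p}$, the same lemma bounds them by the integrable function
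\[
C\big(1+\Lambda(\tau)\big)\big(1+\|g_1\|_2^2+\|g_2\|_2^2\big)\mathbf 1_{|\xi|\le M}.
\]
The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:contr}]
Entropy solutions are $r$-approximate solutions for every $r$. In \eqref{master} we let $r\to0$, then $\eps\to0$, and then $S\to\infty$. By \eqref{I2} and Lemma \ref{lem:master} \emph{ii)}, this gives the first inequality. The second follows from $2a^+=|a|+a$ and the conservation of mass in Theorem \ref{th:reg} \emph{i)}.
\end{proof}

\section{A convergent approximation and existence}\label{sec:ex}

The embedding of $\V$ in $L^2$ need not be compact, even locally. Strong convergence will instead come from Lemma \ref{lem:master}.

\begin{lemma}\label{lem:comp}
Let $r_n\to0$, and let $u_n$ be $r_n$-approximate solutions with the same datum $u_0$ that satisfy \eqref{apriori}. Then a subsequence converges in $C([0,T];L^1)$ to an entropy solution of \eqref{P}.
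\end{lemma}

\begin{proof}
1) \emph{Convergence in $L^1(Q_T)$.} Let $\|\cdot\|$ be the norm of $L^2(Q_T\times\R)$. After a diagonal extraction, $\|\chi_{u_n}\|^2\to c$ and, for each integer $S$,
\[
Y(u_n)\rightharpoonup\bar Y=(g,G)\qquad\text{weakly in }L^2(0,T;\mathcal H).
\]
The limit $g$ does not depend on $S$. By \eqref{apriori} and \eqref{Y}, $\bar Y$ satisfies the assumptions of Lemma \ref{lem:master} \emph{ii)}.

Fix $r$, write \eqref{master} for $u_n$ and $u_l$ with $r_n,r_l\le r$, and integrate over $t\in(0,T)$. Let $l\to\infty$, then $n\to\infty$, and then $r\to0$. A bounded bilinear form is weakly continuous in each argument, so by \eqref{I},
\[
2c-2\int_0^T\!\!\int\langle g,P_\eps g\rangle\dif\xi\dif t\le T\,E(\eps,S),
\]
where
\[
E(\eps,S)=I_\eps(u_0,u_0)+\int_0^T|\cQ_\eps(\bar Y,\bar Y)|\dif\tau+C\mu((S,\infty)).
\]
Since $\lim_{S\to\infty}\lim_{\eps\to0}E(\eps,S)=0$, we get $c\le\|g\|^2$. Hence $\chi_{u_n}\to g$ strongly, which means that $(u_n)$ is a Cauchy sequence in $L^1(Q_T)$.
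\medskip

2) \emph{Uniformity in time.} By \eqref{Y}, $Y(u_n)\to\bar Y$ strongly. Then \eqref{I2} and \eqref{master} give
\[
\limsup_{n,l\to\infty}\ \sup_{t\in[0,T]}\|u_n(t)-u_l(t)\|_1\le2E(\eps,S).
\]
So $u_n$ converges in $C([0,T];L^1)$ to some $u$. This limit satisfies \eqref{apriori} and $u(0)=u_0$, and the convergence also holds in $C([0,T];L^2)$.
\medskip

3) \emph{The entropy inequality.} Let $\zeta_n$ be the function $\zeta$ of the $n$-th problem. Inequality \eqref{ent} with $\eta(a)=a^2$, $\phi=1$, and $r=1$ shows that $\zeta_n(u_n)$ is bounded in $L^2(0,T;\V)$. It converges to $\zeta(u)$ in $L^2(Q_T)$, hence weakly in $L^2(0,T;\V)$. For any $\eta$ and $\phi$, the factor $(\eta''(u_n)\phi)^{1/2}$ is bounded and converges in measure. Its product with $\nabla\zeta_n(u_n)$ therefore converges weakly in $L^2$, and the dissipation term in \eqref{ent} is lower semicontinuous. The other terms converge by step 2) and \eqref{small}.
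\end{proof}

\begin{theorem}\emph{(Existence)}\label{th:exist}
For every $u_0\in L^1\cap L^\infty$, problem \eqref{P} has an entropy solution $u$, and it satisfies \eqref{apriori}. If $u^\nu$ is the entropy solution obtained by adding $\nu\Delta u$ to the right-hand side, then $u^\nu\to u$ in $C([0,T];L^1)$ as $\nu\to0$.
\end{theorem}

\begin{proof}
Theorem \ref{th:reg} \emph{ii)} gives approximate solutions with $\nu=\rho=1/n$, and Lemma \ref{lem:comp} gives $u$. The same construction gives $u^\nu$, with the bounds \eqref{apriori}. The last claim then follows from Lemma \ref{lem:comp} and uniqueness.
\end{proof}

\section{Regularity and error estimates}\label{sec:rate}

The $L^1$ modulus of continuity of a function $w$ is replaced here by
\[
\varpi_w(\eps)=I_\eps(w,w)=2\int\langle\chi_w,\chi_w-P_\eps\chi_w\rangle\dif\xi .
\]
It is non-decreasing in $\eps$, and it tends to $0$ with $\eps$ for every $w\in L^1$.

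\begin{theorem}\label{th:rate}
Assume that $\dv b=0$. Let $u$ and $v$ be the entropy solutions with datum $u_0$ and with $B$ replaced by $B_1$ and $B_2$, both satisfying \emph{(a1)}. Put $\Theta=\|\sqrt{B_1'}-\sqrt{B_2'}\|_\infty$.
\begin{itemize}
\item[\emph{i)}] Suppose that $p=2$ and $\beta=\int(e^{2\kappa s}-1)\,\mu(\mathrm ds)<\infty$, and let
\[
\Gamma(t)=\pi L_f\int_0^t\Lambda\dif\tau+(2\kappa L_B+\beta L_A)\,t .
\]
Then for all $\eps>0$ and $t\in[0,T]$,
\[
\varpi_{u(t)}(\eps)\le e^{\Gamma(t)}\varpi_{u_0}(\eps),\qquad\|u(t)-v(t)\|_1\le4e^{\Gamma(t)}\varpi_{u_0}(t\Theta^2).
\]
\item[\emph{ii)}] For any $p$ and $\mu$, if $0<\Theta\le e^{-2}$ and $\ell=\frac12|\ln\Theta|$, then
\[
\|u(t)-v(t)\|_1\le2\varpi_{u_0}(\sqrt\Theta)+C\Big(\ell^{-2/p}+\int\Big(\frac s\ell\wedge1\Big)\mu(\mathrm ds)\Big).
\]
Here $C$ depends only on $\kappa$, $p$, $T$, $L_f$, $L_A$, $L_B$, $\|\Lambda\|_{L^1}$, $\|u_0\|_1$, and $\|u_0\|_\infty$.
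\end{itemize}
\end{theorem}

The condition $\beta<\infty$ is automatic if $K\ge0$ or if there is no non-local term.

\begin{proof}
We use Lemma \ref{lem:double} with $J_\eps$ replaced by its positive part, and let $r\to0$. Now $\cM_\eps=0$, and the coefficient in parentheses in $R_2$ lies between $0$ and $\Theta^2+2\kappa\eps L_B$.
\medskip

\emph{i)} Since $ye^{-y}\le1-e^{-y}$ for $y\geq0$, the spectral theorem gives
\[
\int\|\nabla P_s\chi_w\|_2^2\dif\xi\le\int\|\nabla P_{s/2}\chi_w\|_2^2\dif\xi\le\frac{\varpi_w(\eps)}{2s}\qquad\text{for }0<s\le\eps .
\]
Write $\Omega(u,v)=(\varpi_u(\eps)\varpi_v(\eps))^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{comm0},
\[
\int|\cE_\eps(\chi_u,\chi_v)|\dif\xi\le\frac{\Omega(u,v)}{2\eps},\qquad\int|\cC_\eps(\chi_u,\chi_v)|\dif\xi\le\frac\pi2\Lambda\,\Omega(u,v).
\]
Lemma \ref{lem:heat} with $W=U$ and Gronwall's lemma now yield $\varpi_{P_sU}\le e^{2\kappa s}\varpi_U$. A second use of Lemma \ref{lem:heat} gives $J_\eps(s;U,W)\le(e^{2\kappa s}-1)\Omega(U,W)$. Since $\varpi_{A(u)}\le L_A\varpi_u$, we arrive at
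\[
I_\eps(u(t),v(t))\le\varpi_{u_0}(\eps)+\int_0^t\Big(\Gamma'(\tau)+\frac{\Theta^2}\eps\Big)\Omega(u(\tau),v(\tau))\dif\tau .
\]
The same inequality holds for the pairs $(u,u)$ and $(v,v)$ with $\Theta=0$. By Gronwall's lemma, this gives the first claim for both $u$ and $v$. Inserting it, we find
\[
I_\eps(u(t),v(t))\le e^{\Gamma(t)}\Big(1+\frac{t\Theta^2}\eps\Big)\varpi_{u_0}(\eps).
\]
Take $\eps=t\Theta^2$ and use \eqref{I2}. If $t\Theta=0$ there is nothing to prove.
\medskip

\emph{ii)} We average over scales, in the spirit of \cite{BJ}. Means are taken over $\eps\in[\Theta,\sqrt\Theta]$ for the probability measure $\mathrm d\eps/(\ell\eps)$. Let $e_w(s)=s\int\|\nabla P_s\chi_w\|_2^2\dif\xi$. Then $\int_0^\infty e_w(s)\,\mathrm ds/s\le\|w\|_1/2$, so for every $y>0$ the mean of $e_w(y\eps)$ is at most $\|w\|_1/(2\ell)$. We also have
\[
\eps\int|\cE_\eps(\chi_U,\chi_W)|\dif\xi\le e_U(\eps/2)+e_W(\eps/2).
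\]
As $\Theta^2\le\eps$, the mean of $R_2$ is at most $C/\ell$. By Lemma \ref{lem:heat}, the mean of the positive part of $J_\eps(s;A(u),A(v))$ is at most $C(\frac s\ell\wedge1)$.

By (P4), $|\nabla P_s\chi_w|\le Cs^{-1/2}$ for $s\le1$. Hence the norm of $\nabla P_s\chi_w$ in $L^p(\R\times X)$ is at most $Cs^{-1/2}e_w(s)^{1/p}$. Only $|\xi|\le\|u_0\|_\infty$ contributes, so \eqref{comm0} and H\"older's inequality give
\[
R_1\le C\Lambda\int_0^1\frac{\big(e_u(y\eps)\,e_v((1-y)\eps)\big)^{1/p}}{\sqrt{y(1-y)}}\dif y .
\]
By H\"older's inequality again, the mean of $R_1$ is at most $C\Lambda\ell^{-2/p}$. The claim follows from \eqref{I2} and the mean of \eqref{double}.
\end{proof}

\begin{remark}
If $u_0\in BV$, then $\varpi_{u_0}(\eps)\le4\sqrt{c_\kappa\eps}\,|Du_0|(X)$ for $\eps\le1$, by an argument of Ledoux \cite{Le}. Indeed, (P4) gives $\|h-P_\eps h\|_1\le2\sqrt{c_\kappa\eps}\,\|\nabla h\|_1$ by duality. For $u_0\in\V$, apply this to $h=\delta^{-1}\int_\xi^{\xi+\delta}\chi_{u_0}$, integrate in $\xi$, and let $\delta\to0$. The $BV$ case follows by relaxation.

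For $B_2(a)=B_1(a)+\nu a$ we have $\Theta\le\sqrt\nu$. Under the assumptions of part \emph{i)} we therefore get, for $\nu\le\min\{1,1/T\}$,
\[
\|u^\nu(t)-u(t)\|_1\le C\sqrt{\nu t}\,|Du_0|(X),
\]
with $C$ independent of the dimension. The heat equation on $\R$ with an indicator function as datum shows that this rate cannot be improved.
\end{remark}

\section{Extension to general fluxes and other spaces}\label{sec:ext}

The product form of the flux is not essential. Consider
\begin{equation}\label{P2}
\partial_tu+\dv\Big(\sum_{i\ge1}f_i(u)\,b_i\Big)=\Delta B(u)+\cL[A(u)],\qquad u(\cdot,0)=u_0,
\end{equation}
where each pair $(f_i,b_i)$ satisfies (a1) and (a3) with the same $p$, and
\begin{equation}\label{sum}
\sum_{i\ge1}L_{f_i}\Big(\|b_i\|_{L^\infty(Q_T)}+\|\dv b_i\|_{L^\infty(Q_T)}+\|\Lambda_i\|_{L^1(0,T)}\Big)<\infty .
\end{equation}
This includes the Euclidean flux $(f_1(u),\dots,f_d(u))$. By Fourier expansion in $u$, it also includes every smooth flux on a closed manifold that vanishes for $u=0$ and for large $|u|$. Entropy solutions of \eqref{P2} are defined by summing the two convective terms of \eqref{ent} over $i$.

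\begin{theorem}
Under \eqref{sum}, Theorems \ref{th:reg}, \ref{th:contr}, and \ref{th:exist} hold for \eqref{P2}, with $C_0=\sum_iL_{f_i}\|\dv b_i\|_{L^\infty(Q_T)}$. If every $b_i$ is divergence free, Theorem \ref{th:rate} holds with $L_f\Lambda$ replaced by $\sum_iL_{f_i}\Lambda_i$.
\end{theorem}

\begin{proof}
In all the proofs above the convective terms enter additively and are estimated separately from the diffusion. Each such term becomes a sum over $i$. After integration in time, its $i$-th summand is bounded by a constant independent of $i$ times the $i$-th term of \eqref{sum}, uniformly in the parameter that is sent to its limit. All limits can therefore be taken term by term.
\end{proof}

\begin{remark}
The distance $\mathsf d$ was never used. The results hold for every symmetric diffusion semigroup on a $\sigma$-finite measure space that satisfies (P1)--(P4). An example is the Ornstein--Uhlenbeck semigroup on an infinite dimensional Wiener space. There $p_t(x,\cdot)$ is singular with respect to $m$, which does not affect the proof.
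\end{remark}

\appendix
\section{A commutator estimate}

The statements on $\cC_\eps$ below are a weak form of the commutator estimate of Ambrosio and Trevisan \cite[Section 5]{AT}. We include their interpolation argument in the form we need.

\begin{lemma}\label{lem:comm}
Fix a time at which \emph{(a3)} holds, and let $g,h\in L^2\cap L^\infty$. Then $\cC_\eps(g,h)$ and $\cM_\eps(g,h)$ tend to $0$ as $\eps\to0$, and for $\eps\le1$,
\[
|\cC_\eps(g,h)|+|\cM_\eps(g,h)|\le C_\kappa\big(\Lambda\|g\|_p\|h\|_p+\|\dv b\|_\infty\|g\|_2\|h\|_2\big).
\]
If $\dv b=0$, then for all $\eps>0$,
\begin{equation}\label{comm0}
|\cC_\eps(g,h)|\le\Lambda\int_0^\eps\|\nabla P_sg\|_p\|\nabla P_{\eps-s}h\|_p\dif s .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<\eps$ let $g_s=P_sg$, $h_s=P_{\eps-s}h$, and
\[
\Phi(s)=\int g_s\,b\cdot\nabla h_s+(P_\eps g)\,h_s\dv b\dif m .
\]
Using \eqref{div} to compute $\Phi(\eps-)$ and $\Phi'$, we find
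\begin{align*}
\cC_\eps(g,h)&=\Phi(0+)-\Phi(\eps-)+\int(g-P_\eps g)(P_\eps h)\dv b\dif m,\\
\Phi'(s)&=\mathcal D_b(g_s,h_s)+\int\big(\nabla g_s\cdot\nabla h_s+(g_s-P_\eps g)\Delta h_s\big)\dv b\dif m .
\end{align*}
With (a3), this proves \eqref{comm0}.

Now let $\eps\le1$. By (P4), $\|\nabla P_sg\|_p\le C_\kappa s^{-1/2}\|g\|_p$, and by \eqref{spec}, $\|g_s-P_\eps g\|_2\le\|g\|_2\ln(\eps/s)$. The bound on $\cC_\eps$ follows from these estimates, \eqref{spec}, and
\[
\int_0^\eps\frac{\mathrm ds}{\sqrt{s(\eps-s)}}=\pi,\qquad\int_0^\eps\frac{\ln(\eps/s)}{\eps-s}\dif s=\frac{\pi^2}6 .
\]
Moreover, the quantities $\sqrt t\|\nabla P_th\|_2$, $t\|\Delta P_th\|_2$, and $\sqrt t\|\nabla P_th\|_p$ tend to $0$ as $t\to0$. For the last one, interpolate between \eqref{spec} and the $L^\infty$ bound given by (P4). Each term in the estimate of $\Phi'$ contains one of them with $t=\eps-s$. Since also $P_\eps g\to g$ in $L^2$, we get $\cC_\eps(g,h)\to0$.

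The bound on $\cM_\eps$ is the Cauchy--Schwarz inequality in $L^2(\pi_\eps)$. For the limit, put $w=g\dv b\in L^2$ and note that
\[
|g(x)|\,|\dv b(x)-\dv b(y)|\le|w(x)-w(y)|+\|\dv b\|_\infty|g(x)-g(y)| .
\]
Both terms tend to $0$ in the norm of $L^2(\pi_\eps)$, because $\int|w(x)-w(y)|^2\dif\pi_\eps=2\langle w,w-P_\eps w\rangle$, and likewise for $g$.
\end{proof}

\end{document}
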